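\documentclass{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\fl}[1]{\lfloor{#1}\rfloor}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dLO}{d_\mathrm{LO}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Unique Decoding of General AG Codes Is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
AG codes are efficiently decodable up to half of their designed distance. It is shown that, unless $\mathrm{NP}=\mathrm{RP}$, they are not efficiently decodable up to half of their true minimum distance. This holds over a fixed finite field, on an explicit asymptotically good family of curves, and for codes of constant rate and constant relative designed distance. Correcting $1+\eps$ times the designed distance is already hard, even when the true distance is $1/\eps$ times the designed one. The proof embeds an arbitrary linear code into an AG code on these curves, with a polynomial increase in length.
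\end{abstract}

\section{Introduction}

A code $C_\calL(D,G)$ of length $n$ on a curve of genus $g$, as introduced by Goppa \cite{goppa}, comes with the lower bound $d^*=n-\deg G$ for its minimum distance $d$. Much of the decoding theory of these AG codes has been an effort to enlarge the number of errors that can be corrected in polynomial time. The first decoders \cite{justesen} fell short of $d^*/2$ by a term depending on the genus. Feng and Rao \cite{fengrao}, Duursma \cite{duursma}, and Ehrhard \cite{ehrhard} removed that term; see \cite{survey} for this history. Majority voting then turned out to reach half of the order bound, which may exceed $d^*$. This was carried out for arbitrary divisors $G$ by Beelen and H\o holdt \cite{beelen}, and by Lee, Bras-Amor\'os, and O'Sullivan \cite{lbo}, who decode up to half of a bound $\dLO\ge d^*$. Guruswami and Sudan \cite{gs} reach the radius $n-\sqrt{n\deg G}$, which lies between $d^*/2$ and $d^*$. Each of these radii is derived from a lower bound for $d$, whereas the code itself corrects $\fl{(d-1)/2}$ errors. The question left open is whether some efficient decoder attains the latter radius for all AG codes.

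In this paper we show that none does, unless $\mathrm{NP}=\mathrm{RP}$. For every $\eps>0$ and every characteristic, we give a fixed finite field and an explicit asymptotically good family of curves over it, on which it is NP-hard under randomized reductions to correct $(1+\eps)d^*$ errors, even under the promise $d\ge d^*/\eps$ (Theorem \ref{main}). The hard codes lie in the classical range $2g-2<\deg G<n$. Their relative designed distance is bounded away from zero, and their rate can be taken as close to $1$ as desired. So no fixed fraction of the true distance is attainable in general, and the guarantee $d^*/2$ of majority voting is optimal up to a factor of two. Precomputation does not remove the difficulty: there is a single sequence of such codes for which decoding circuits of polynomial size would yield factoring circuits of polynomial size (Theorem \ref{preproc}).

For linear codes without structure, maximum likelihood decoding is NP-hard \cite{bmvt}, and so is computing the minimum distance \cite{vardy}. Dumer, Micciancio, and Sudan \cite{dms} proved hardness at every fixed fraction of $d$ above one half. Kudria and Luo \cite{kudria} recently passed below one half, for lattices and for general codes, and we claim no novelty for that statement. For algebraic codes, the hardness results we know of are those of Guruswami and Vardy \cite{gv} and Wan and Zhang \cite{wan} for Reed-Solomon codes and of Cheng \cite{cheng} for elliptic codes. They concern radii far beyond $d/2$ and alphabets that grow with the length. Pellikaan, Shen, and van Wee \cite{psw} showed that every linear code has the form $C_\calL(D,G)$, but their curves are exponentially large and the condition $\deg G<n$ is dropped, so no hardness follows. Indeed the codes with $2g-2<\deg G<n$ depend on only $O(n)$ parameters, far fewer than a general code.

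We get around this count by repeating coordinates. Our curve lies in a product of two Garcia-Stichtenoth curves \cite{tower} and passes through a large grid of rational points. Each row of the grid carries one coordinate of a given linear code. The parity checks are written into the pattern of grid points that are left out, and the residue theorem enforces them. We then lengthen the code by random points until it is in the classical range, and use intersection theory to show that this creates no word of small weight. That last step follows a known principle, that functions of small degree on an ample curve, and dual words of small weight, come from curves of small degree in the ambient variety \cite{lazarsfeld,couvreur}.

Section \ref{prelim} fixes the notation and introduces the curves. Section \ref{embed} contains the embedding, which is the main new ingredient, and Section \ref{hard} derives the hardness theorems from it. Two examples are given in Section \ref{examples}, and the last section lists what remains open. We use \cite{stichtenoth} for function fields and \cite{hartshorne} for surfaces.

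\section{Preliminaries}\label{prelim}

All curves called $X$ or $Y_i$ are smooth, projective, and geometrically irreducible over a finite field $\F$. A set of rational points is identified with the divisor that is their sum. Let $D$ be a set of $n$ rational points of a curve $X$ of genus $g$, and let $G$ be a divisor with $\deg G<n$. If the support of $G$ avoids $D$, then $C_\calL(D,G)$ is the code obtained by evaluating $\calL(G)$ on $D$. Its minimum distance $d$ is at least $d^*=n-\deg G$. If $\deg G>2g-2$, its dimension is $n-d^*+1-g$.

It is convenient to let the support of $G$ meet $D$. For each $P\in D$, fix a function $t_P$ with $v_P(t_P)=v_P(G)$, and put
\[
	f[P]=(t_Pf)(P)\quad\text{for } f\in\calL(G).
\]
Thus $f[P]=0$ exactly when $f\in\calL(G-P)$. This gives no new codes, provided that there is a rational point $Q\notin D$. By the Riemann-Roch theorem, some
\[
	z\in\calL((\deg G+n+2g)Q-G)
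\]
has $(z/t_P)(P)=1$ for all $P\in D$. Then $G-(z)$ avoids $D$, and $(zf)(P)=f[P]$. Hence the words $(f[P])_{P\in D}$ form the ordinary code $C_\calL(D,G-(z))$, which we continue to denote by $C_\calL(D,G)$.

Now let $Y_1,Y_2$ be curves of genera $g_1,g_2$, and let $S=Y_1\times Y_2$. We call $P\times Y_2$ a row and $Y_1\times Q$ a column. For divisors $A$ on $Y_1$ and $B$ on $Y_2$, let
\[
	A\boxplus B=A\times Y_2+Y_1\times B.
\]
The Riemann-Roch space of this divisor on $S$ is $\calL(A)\otimes\calL(B)$. A divisor $\Gamma$ on $S$ has type $(a_1,a_2)$ if its intersection numbers with a column and with a row are $a_1$ and $a_2$ respectively. So $A\boxplus B$ has type $(\deg A,\deg B)$, and
\begin{equation}\label{inter}
	\Gamma\cdot(A\boxplus B)=a_1\deg B+a_2\deg A.
\end{equation}
A nonzero effective divisor has $a_1,a_2\ge0$, not both zero. We will need the Castelnuovo-Severi inequality \cite[Ex.~V.1.9]{hartshorne}, valid for every divisor of type $(a_1,a_2)$:
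\begin{equation}\label{cs}
	\Gamma\cdot\Gamma\le 2a_1a_2.
\end{equation}

Let $u_1:Y_1\to\PP^1$ and $u_2:Y_2\to\PP^1$ be separable maps of degrees $N$ and $M$ with no common branch value. Write $U_\beta$ and $V_\beta$ for their fibers over $\beta\in\F$. Let $X\subset S$ be defined by $u_1=u_2$. It is linearly equivalent to $U_\beta\boxplus V_\beta$, so it has type $(N,M)$. We write $\calL_X(A\boxplus B)$ for the Riemann-Roch space of the restriction of $A\boxplus B$ to $X$.

\begin{prop}\label{restrict}
The curve $X$ is smooth and geometrically irreducible, of genus
\[
	g=NM+M(g_1-1)+N(g_2-1)+1.
\]
If $\calL(A-U_\beta)=0$ and $\calL(B-V_\beta)=0$, then restriction to $X$ is an isomorphism
\[
	\calL(A)\otimes\calL(B)\to\calL_X(A\boxplus B).
\]
In particular this holds if $\deg A<N$ and $\deg B<M$.
\end{prop}

\begin{IEEEproof}
At each point of $X$ one of $u_1,u_2$ is \'etale. There $X$ is \'etale over $Y_2$ or $Y_1$, hence smooth. The kernel of $\calO_S(A\boxplus B)\to\calO_X(A\boxplus B)$ is isomorphic to the exterior product of $\calO(A-U_\beta)$ and $\calO(B-V_\beta)$. Neither factor has a nonzero section, so by the K\"unneth formula the product has $H^0=H^1=0$. This gives the isomorphism. The case $A=B=0$ shows $H^0(X,\calO_X)=\F$, so $X$ is geometrically connected. The genus follows from adjunction and \eqref{inter}.
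\end{IEEEproof}

We now choose the curves. Let $r\ge4$ be a power of a prime $p$, and let $\F=\F_q$ with $q=r^4$. Garcia and Stichtenoth \cite{tower} define function fields $T_m=\F(x_1,\dots,x_m)$ by
\[
	x_{i+1}^{r^2}+x_{i+1}=\frac{x_i^{r^2}}{x_i^{r^2-1}+1}
\]
and prove the following, where $\Omega=\set{\alpha\in\F\mid\alpha^{r^2}+\alpha=0}$. The extension $T_m/\F(x_1)$ is separable of degree $r^{2m-2}$, with constant field $\F$. It is unramified outside $\Omega\cup\set{\infty}$, and every $\alpha\in\F\setminus\Omega$ splits completely. For $m\ge2$, the genus of $T_m$ is positive and less than $r^{2m}$.

Let $\tr(x)=x+x^r+x^{r^2}+x^{r^3}$, and fix $\zeta\in\F_r\setminus\set{0,1}$. For $m\ge2$, let $Y_1$ and $Y_2$ be the curves of $T_m$ and $T_{m+4}$, with
\[
	u_1=\tr(x_1),\qquad u_2=\frac{\tr(x_1)+\zeta}{\tr(x_1)+1}.
\]

\begin{prop}\label{curves}
The maps $u_1,u_2$ are separable and have no common branch value. Their degrees are $N=r^{2m+1}$ and $M=q^2N$, and we have $g_1<N/r$ and $g_2<M/r$. The resulting curve $X=X_m$ has
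\[
	NM<g\le(1+2/r)NM.
\]
For each of the $r-3$ values $\beta\in\F_r\setminus\set{0,1,\zeta}$, the fibers $U_\beta$ and $V_\beta$ consist of $N$ and $M$ distinct rational points. So $X_m$ contains $r-3$ disjoint grids $U_\beta\times V_\beta$ of $NM$ rational points each.
\end{prop}

\begin{IEEEproof}
The polynomial $\tr$ has degree $r^3$ and derivative $1$, and it vanishes on $\Omega$. So on any $T_m$, the function $\tr(x_1)$ has degree $r^{2m+1}$ and is branched only over $0$ and $\infty$. It follows that $u_2$ is branched only over $\zeta$ and $1$. For $\beta\in\F_r^*$, the equation $\tr(x)=\beta$ has $r^3$ roots in $\F\setminus\Omega$, and all of them split completely. The remaining claims follow from Proposition~\ref{restrict}.
\end{IEEEproof}

\section{Embedding Algorithm}\label{embed}

Fix an integer $\lambda\ge3$, which will be the ratio $n/g$, and assume
\begin{equation}\label{bigr}
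	r\ge2^{22}\lambda^2.
\end{equation}
The input is a linear code $C_0\subset\F_p^{n_0}$. Its scalar extension $C_0\otimes\F$ has the same minimum distance. Let $m\ge2$ be the least integer with $N\ge2pn_0^2$, and let $X=X_m$. Put
\[
	s=\fl{N/(2n_0)},\qquad N'=2sn_0,
\]
so that $s\ge pn_0$ and $N/2\le N'\le N$. Fix two different values $\beta_0,\beta_1\in\F_r\setminus\set{0,1,\zeta}$, and write
\[
	U=U_{\beta_0}=\set{P_1,\dots,P_N},\quad V=V_{\beta_0},\quad W=U\times V.
\]

\subsection{Theory}

We first put the parity checks in a special form. For $c\in\F^{n_0}$, let $\rho(c)\in\F^{N'}$ be the vector with entry $\pm c_i$ at position $(i,l,\pm)$, where $1\le i\le n_0$ and $l\in\Z/s\Z$.

\begin{lem}\label{tripartite}
The space $\rho(C_0\otimes\F)$ is defined by parity checks with coefficients $0$ and $1$ that fall into three classes. Each class has at most $N$ checks, and each position occurs in exactly one check of each class.
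\end{lem}

\begin{IEEEproof}
The first class consists of the checks on the pairs $\set{(i,l,+),(i,l,-)}$, and the second of the checks on the pairs $\set{(i,l,-),(i,l+1,+)}$. Together they define $\rho(\F^{n_0})$.

Take a parity check matrix $(H_{ji})$ of $C_0$ with at most $n_0$ rows, and read its entries as integers in $[0,p-1]$. For each $i$, assign $H_{ji}$ values of $l$ to row $j$, using no value twice. This is possible as $s\ge pn_0$. For each $j$, the third class has one check on the positions $(i,l,+)$ with $(i,l)$ assigned to $j$, and one on the corresponding positions $(i,l,-)$. On $\rho(c)$ both say $\sum_iH_{ji}c_i=0$. For each unassigned $(i,l)$, the third class repeats the check on $\set{(i,l,+),(i,l,-)}$. No class has more than $sn_0+2n_0\le N$ checks.
\end{IEEEproof}

From now on the positions are numbered $1,\dots,N'$. Let $b=4M/r$, and let $B$ be $b$ times a point of $V_{\beta_1}$. The next lemma represents the positions by functions on $Y_2$ that are determined by their zeros in $V$.

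\begin{lem}\label{functions}
There are nonzero $h_1,\dots,h_{N'}\in\calL(B)$ with the following properties.
\begin{itemize}
\item[(1)] For $\gamma\in\F^{N'}$, we have $\sum_i\gamma_ih_i=0$ if and only if $\gamma\in\rho(C_0\otimes\F)$.
\item[(2)] A function in $\calL(B)$ that vanishes at all zeros of $h_i$ in $V$ is a scalar multiple of $h_i$.
\end{itemize}
\end{lem}

\begin{IEEEproof}
As $2g_2-2<b<M$, evaluation of $\calL(B)$ on $V$ is injective and has an information set $I\subset V$ of size $b+1-g_2$. Let $\set{\phi_J\mid J\in I}$ be the basis of $\calL(B)$ dual to the evaluations on $I$. Pick two points $Q',Q''\in V\setminus I$, and let
\[
	w_J=(\phi_J(Q'),\phi_J(Q''))\in\F^2.
\]
For a nonzero linear form $\chi$ on $\F^2$ and all $f\in\calL(B)$, we have the nontrivial relation
\[
	\chi(f(Q'),f(Q''))=\sum_{J\in I}\chi(w_J)f(J).
\]
By Riemann-Roch, any $b-2g_2+1$ points of $V$ impose independent conditions on $\calL(B)$. Hence $\chi(w_J)\ne0$ for at least $b-2g_2$ indices $J$. In other words, a line through the origin contains $w_J$ for at most $g_2+1$ indices.

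We claim that there are three such lines each containing a nonzero $w_J$ for at least $N$ indices. Otherwise, counting over the $q+1$ lines gives $|I|\le2(g_2+1)+(q-1)N$. But
\[
	|I|-2(g_2+1)=b-3g_2-1\ge M/r>qN.
\]

Choose nonzero vectors $e_1,e_2,e_3$ on these lines with $e_1+e_2+e_3=0$. For $k=1,2,3$, label the checks of class $k$ in Lemma \ref{tripartite} by distinct indices $J$ for which $w_J$ is a nonzero multiple of $e_k$, and rescale these $\phi_J$ so that $w_J=e_k$. If position $i$ occurs in the checks $J_1,J_2,J_3$, let
\[
	h_i=\phi_{J_1}+\phi_{J_2}+\phi_{J_3}.
\]
Then (1) holds because the $\phi_J$ are linearly independent. The function $h_i$ vanishes on $I\setminus\set{J_1,J_2,J_3}$ and at $Q'$ and $Q''$. Any function in $\calL(B)$ with these zeros has the form $\sum_k\alpha_k\phi_{J_k}$ with $\sum_k\alpha_ke_k=0$, so that $\alpha_1=\alpha_2=\alpha_3$. This proves (2).
\end{IEEEproof}

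The curve $Y_1$ has to supply only a single parity check. Let $\omega=dx_1$.

\begin{lem}\label{residue}
There is a divisor $A$ on $Y_1$ of degree $g_1-2$, with $\calL(A)=0$ and $v_{P_i}(A)=v_{P_i}(\omega)$ for all $i$, such that
\[
	f\mapsto(\res_{P_1}f\omega,\dots,\res_{P_N}f\omega)
\]
maps $\calL(A+U)$ isomorphically onto the space of vectors in $\F^N$ with coordinate sum zero.
\end{lem}

\begin{IEEEproof}
A nonzero regular differential has $2g_1-2<N$ zeros. So we can choose $g_1$ points of $U_{\beta_1}$ in succession, each lowering by one the dimension of the space of regular differentials that vanish at the chosen points. Let $Z$ be their sum, and let $A=(\omega)-Z$. Then $\calL(A)=0$. For $f\in\calL(A+U)$, the differential $f\omega$ has at most simple poles, all in $U$. The map has kernel $\calL(A)=0$, and its image has coordinate sum zero by the residue theorem. Finally $\dim\calL(A+U)\ge N-1$ by Riemann-Roch.
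\end{IEEEproof}

Let $E$ be the restriction of $A\boxplus B$ to $X$. By \eqref{inter},
\begin{equation}\label{degE}
	0<\deg E=(g_1-2)M+bN<5NM/r.
\end{equation}
Let
\[
	D_0=\set{(P_i,Q)\in W\mid i\le N',\ h_i(Q)\ne0}.
\]
Each of the first $N'$ rows of $W$ has at least $M-b$ points in $D_0$. At $P=(P_i,Q)\in W$, we evaluate $\calL(E+W)$ using $t_P=t_i\,\omega/dt_i$, where $t_i$ is a local parameter of $Y_1$ at $P_i$. This has the required valuation, since $X\to Y_1$ is unramified at $P$ and $B$ avoids $V$.

\begin{prop}\label{grid}
There is an isomorphism $c\mapsto f_c$ from $C_0\otimes\F$ onto $\calL(E+D_0)$ such that
\[
	f_c[(P_i,Q)]=\rho(c)_i\,h_i(Q)\quad\text{for }(P_i,Q)\in D_0.
\]
\end{prop}

\begin{IEEEproof}
The restriction of $U\times Y_2$ to $X$ is $W$. As $\calL(A)=0$ and $b<M$, Proposition \ref{restrict} gives
\[
	\calL(E+W)=\calL(A+U)\otimes\calL(B).
\]
By Lemma \ref{residue}, taking residues in the first factor identifies this space with the set of tuples $(f_1,\dots,f_N)\in\calL(B)^N$ with $\sum_if_i=0$. Under this identification $f[(P_i,Q)]=f_i(Q)$. Now $f$ lies in $\calL(E+D_0)$ exactly when these values vanish on $W\setminus D_0$. For $i>N'$ this means $f_i=0$. For $i\le N'$ it means $f_i=\gamma_ih_i$ with $\gamma_i\in\F$, by Lemma \ref{functions}(2). By Lemma \ref{functions}(1), the condition $\sum_if_i=0$ then reads $\gamma\in\rho(C_0\otimes\F)$.
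\end{IEEEproof}

So far we have fewer than $g$ points, and we must add many more. An arbitrary choice will not do, because two full rows of a grid already support a codeword. Call a set $D_1$ of rational points of $X$ outside $W$ \emph{thin} if every $\F$-irreducible curve $\Gamma\subset S$ with $\Gamma\cdot X\le2^{-9}NM$ contains at most $(\Gamma\cdot X)/4$ points of $D_1$.

\begin{lem}\label{thin}
Select each point of the $r-5$ grids with $\beta\ne\beta_0,\beta_1$ independently with probability $8\lambda/r$. With probability at least $3/4$, the selected set is thin and has at least $2\lambda NM$ points.
\end{lem}

\begin{IEEEproof}
We first count the $\F$-irreducible curves $\Gamma$ with $\Gamma\cdot X=\nu$, where $\nu\le2^{-9}NM$. By \eqref{inter} there are none unless $\nu\ge N$. Fix a divisor $\Lambda=A'\boxplus B'$ of type $(\fl{N/64},\fl{M/64})$. Its Riemann-Roch space $\calL_S(\Lambda)$ has dimension at least
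\[
	(2^{-6}-1/r)^2NM\ge2^{-13}NM\ge\nu/32+1.
\]
Fix a subspace $L_\nu\subset\calL_S(\Lambda)$ of dimension $\fl{\nu/32}+1$.

On a geometric component $\Gamma'$ of $\Gamma$, the sections of $\calO(\Lambda)$ form a space of dimension at most $\Gamma'\cdot\Lambda+1\le2\,\Gamma'\cdot\Lambda$. Thus vanishing on $\Gamma$ imposes at most $2\,\Gamma\cdot\Lambda\le\nu/32$ linear conditions on $\calL_S(\Lambda)$. It follows that $\Gamma$ is a component of $(\sigma)+\Lambda$ for some nonzero $\sigma\in L_\nu$. Such a divisor has at most $\Lambda\cdot X\le NM$ components. So the number of curves $\Gamma$ is at most
\[
	NM\,q^{\nu/32+1}=qNM\,r^{\nu/8}.
\]

Each of them differs from $X$, since $X\cdot X=2NM$, and so contains at most $\nu$ points of $X$. More than $\nu/4$ of these are selected with probability at most $2^\nu(8\lambda/r)^{\nu/4}$. By \eqref{bigr}, we have $2(8\lambda/r)^{1/4}r^{1/8}\le1/2$. Therefore the selected set fails to be thin with probability at most
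\[
	\sum_{\nu\ge N}qNM\,2^{-\nu}=2q^3N^22^{-N}<1/8,
\]
where we used $N\ge r^5$. The expected size of the set is at least $4\lambda NM$. By Chebyshev's inequality, the size is below $2\lambda NM$ with probability at most $1/(\lambda NM)<1/8$.
\end{IEEEproof}

\begin{prop}\label{poles}
Let $D_1$ be thin, and let $f\in\calL(E+T)$ for a set $T\subset D_0\cup D_1$ with $|T|\le2^{-22}NM$. Then $f\in\calL(E+D_0)$.
\end{prop}

\begin{IEEEproof}
We may assume that $f\ne0$, and that $T$ is minimal, so that $T$ is the negative part of $(f)+E$. We must show $T\subset W$.

We begin by extending $f$ to the surface. Let $\theta=2^{-10}$, and take $A_1\boxplus B_1$ of type $(\fl{\theta N},\fl{\theta M})$. Since
\[
	\dim\calL(A_1)\otimes\calL(B_1)\ge(\theta-1/r)^2NM>|T|,
\]
there is a nonzero $\sigma$ in this space whose restriction to $X$ lies in $\calL_X(A_1\boxplus B_1-T)$. The restriction is nonzero by Proposition~\ref{restrict}. On $X$ we now have
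\[
	\sigma f\in\calL_X((A+A_1)\boxplus(B+B_1)).
\]
The two degrees are less than $N$ and $M$. So again by Proposition \ref{restrict}, $\sigma f$ is the restriction of some $\sigma'\in\calL(A+A_1)\otimes\calL(B+B_1)$. Write
\[
	(\sigma'/\sigma)+A\boxplus B=\Pi'-\Pi
\]
with $\Pi,\Pi'$ effective on $S$ and without common components. Neither contains $X$, and
\begin{equation}\label{onX}
	(f)+E=\Pi'|_X-\Pi|_X.
\end{equation}
Since $\Pi\le(\sigma)+A_1\boxplus B_1$, the type of $\Pi$ is at most $(\theta N,\theta M)$ in each entry.

Write $\Pi=\Pi_0+\Pi_1$, where $\Pi_0$ collects the components that are rows or columns through $W$. Those meet $X$ only in $W$. So if $\Pi_1=0$, we are done by \eqref{onX}. Suppose that $\Pi_1\ne0$. Let $(a_1,a_2)$ and $(a_1',a_2')$ be the types of $\Pi_1$ and $\Pi_0$, and let
\[
	\nu=\Pi_1\cdot X=a_1M+a_2N>0.
\]
We bound the number $|T\cap\Pi_1|$ of points of $T$ on $\Pi_1$ from both sides.

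Let $P$ be a geometric point of $X$, and let $\xi,\xi'$ be local equations of $\Pi_1,\Pi'$ at $P$. The ring $\calO_{X,P}/(\xi,\xi')$ is a quotient of $\calO_{S,P}/(\xi,\xi')$, and $\calO_{X,P}$ is a discrete valuation ring. Comparing lengths,
\[
	\min\set{(\Pi_1\cdot X)_P,(\Pi'\cdot X)_P}\le(\Pi_1\cdot\Pi')_P.
\]
Hence
\[
	\begin{split}
	&(\Pi_1\cdot X)_P-(\Pi_1\cdot\Pi')_P\\
	&\qquad\le\max\set{0,(\Pi\cdot X)_P-(\Pi'\cdot X)_P}.
	\end{split}
\]
By \eqref{onX}, the right side is $1$ for $P\in T$ and $0$ otherwise. Summing over the points of $X\cap\Pi_1$ gives $|T\cap\Pi_1|\ge\nu-\Pi_1\cdot\Pi'$. Now $\Pi'$ is linearly equivalent to $\Pi_1+\Pi_0+A\boxplus B$. By \eqref{inter} and \eqref{cs},
\[
	\begin{split}
	\Pi_1\cdot\Pi'&\le a_1(a_2+a_2'+b)+a_2(a_1+a_1'+g_1-2)\\
	&\le(\theta+4/r)\nu<\nu/4.
	\end{split}
\]
Therefore $|T\cap\Pi_1|>3\nu/4$.

On the other hand, none of the $N$ rows and $M$ columns through $W$ is a component of $\Pi_1$. So $\Pi_1$ contains at most $\min\set{a_2N,a_1M}\le\nu/2$ points of $W$. Every component $\Gamma$ of $\Pi_1$ has $\Gamma\cdot X\le2\theta NM=2^{-9}NM$, so by thinness $\Pi_1$ contains at most $\nu/4$ points of $D_1$. Thus $|T\cap\Pi_1|\le3\nu/4$, a contradiction.
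\end{IEEEproof}

\subsection{Algorithm}

Besides $C_0$, the algorithm takes the desired designed distance, an integer $d^*$ with $1\le d^*\le g/2$. It produces a code of length $n=\lambda g$.

\paragraph{Initialization} Compute the functions $h_i$, the divisor $E$, and the set $D_0$ as above.

\paragraph{Padding} Let $D_2$ consist of any $d^*+\deg E$ points of the grid $U_{\beta_1}\times V_{\beta_1}$. By \eqref{degE}, this number is less than $NM$. So some rational point of that grid stays unused.

\paragraph{Lengthening} Select a random set as in Lemma \ref{thin}, and keep $n-|D_0|-|D_2|$ of its points as $D_1$. This number lies between $0$ and $2\lambda NM$. Stop if too few points were selected.

\paragraph{Output} Output $C=C_\calL(D,G)$ with
\[
	D=D_0+D_1+D_2,\qquad G=E+D_0+D_1.
\]
Output also the map $\psi:\F_p^{n_0}\to\F^n$, where $\psi(v)$ has entry $\rho(v)_ih_i(Q)$ at $(P_i,Q)\in D_0$ and is zero on $D_1$ and $D_2$.

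\begin{thm}\label{embedding}
Suppose that every nonzero word of $C_0$ has weight at least $\delta n_0$. With probability at least $3/4$, the algorithm outputs a code $C$ on $X_m$ with the following properties.
\begin{itemize}
\item[(1)] Its length is $n=\lambda g$, its designed distance is $d^*$, and $2g-2<\deg G<n$.
\item[(2)] Its minimum distance is at least $g\cdot\min\set{2^{-23},\delta/4}$.
\item[(3)] For each $c\in C_0$, there is $\hat c\in C$ that agrees with $\psi(c)$ on $D_0$ and satisfies, for all $v\in\F_p^{n_0}$,
\[
	\wt(\psi(v)-\hat c)\le\Bigl(\frac{\wt(v-c)}{n_0}+\frac5r\Bigr)g+d^*.
\]
\end{itemize}
\end{thm}

\begin{IEEEproof}
A subset of a thin set is thin. So by Lemma \ref{thin}, we may assume that $D_1$ is thin and has the required size. We have $n-\deg G=|D_2|-\deg E=d^*$, and $\deg G\ge3g-g/2$. This gives (1).

Let $f\in\calL(G)$ be nonzero, and let $T$ be the set of $P\in D_0\cup D_1$ with $f[P]\ne0$. Then $f\in\calL(E+T)$. If $|T|>2^{-22}NM$, the word of $f$ has weight more than $2^{-23}g$. Otherwise $f=f_c$ for some nonzero $c\in C_0\otimes\F$, by Propositions \ref{poles} and \ref{grid}. The vector $\rho(c)$ has at least $\delta N'\ge\delta N/2$ nonzero entries, and each of them contributes at least $M-b$ points to $T$. Hence
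\[
	|T|\ge\delta(1-4/r)NM/2\ge\delta g/4,
\]
which proves (2).

For (3), let $\hat c$ be the word of $f_c$. It agrees with $\psi(c)$ on $D_0$ by Proposition \ref{grid}, and it is zero on $D_1$ because $f_c\in\calL(E+D_0)$. So it differs from $\psi(v)$ in at most $2sM\wt(v-c)\le g\,\wt(v-c)/n_0$ places of $D_0$, in no place of $D_1$, and in at most $|D_2|\le d^*+5g/r$ places of $D_2$.
\end{IEEEproof}

Note that $c$ can be read off from the entries of $\hat c$ on $D_0$.

\subsection{Complexity}

The field $\F$ is regarded as fixed. A curve is presented by a plane equation, and a divisor by a list of places with multiplicities. For such input, divisors of functions, Riemann-Roch spaces, and values of functions at places are computable in time polynomial in the degree of the equation and the heights of the divisors; see He\ss\ \cite{hess}.

\begin{prop}\label{time}
We have $n=O(n_0^4)$. In time polynomial in $n_0$, the algorithm can output a plane equation of $X_m$, the set $D$, a divisor equivalent to $G$ that avoids $D$ and defines $C$, a generator matrix of $C$, and the map $\psi$.
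\end{prop}

\begin{IEEEproof}
By the choice of $m$, we have $N=O(n_0^2)$ and $g=O(N^2)$. The function field of $X_m$ is obtained from $\F(x_1)$ by $O(m)$ explicit separable extensions of bounded degree. Their generators $z_1,z_2,\dots$ have degree at most $NM$ on $X_m$. The function $\sum_i\vartheta^iz_i$ is a primitive element for all but polynomially many $\vartheta\in\F[x_1]$, so one can be found with $\deg\vartheta=O(\log g)$. It has polynomial degree on $X_m$, and its minimal polynomial is obtained by linear algebra from power series expansions at a point of $W$. The same applies to $Y_1$ and $Y_2$.

The points of the grids are listed by solving the tower equations over $\F$. Lemmas \ref{tripartite}, \ref{functions}, and \ref{residue}, and the moving of $G$ described in Section \ref{prelim}, require only linear algebra in Riemann-Roch spaces of divisors of polynomial height.
\end{IEEEproof}

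\section{Hardness of Decoding}\label{hard}

\subsection{Linear Codes from Circuits}

We need input codes of constant relative distance that are hard to decode, in a form where the instance can be carried by the received vector alone. We give a complete construction. Its ingredients are known. Tensor codes were used to separate rank one from higher rank in \cite{austrin,bgr}, and moment functionals subject to the multiples of given equations appear in \cite{khot,grt}. For the resulting NP-hardness on general codes, see \cite{kudria}.

Call a Boolean circuit $\Phi(y,w)$ \emph{unambiguous} if for each $y$ it accepts at most one $w$, the witness of $y$. Take variables $z_1,\dots,z_k$ for its inputs and gates, the bits of $y$ being among them. Let $\calQ$ be a set of polynomials over $\F_p$ of degree at most two, including all $z_l^2-z_l$, whose common zeros form the set $\Sigma\subset\set{0,1}^k$ of accepting computations. Distinct points of $\Sigma$ differ in some bit of $y$.

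Let $R_j$ be the space of polynomials of degree at most $j$ in $\F_p[z_1,\dots,z_k]$. A linear functional $\mu$ on $R_j$ is \emph{consistent} if it vanishes on $\calQ R_{j-2}$. Evaluation $\ev_a$ at a point $a\in\Sigma$ is an example. For $f\in R_i$, let $f\mu$ be the functional $h\mapsto\mu(fh)$ on $R_{j-i}$. It is consistent if $\mu$ is.

\begin{lem}\label{codim}
Let $\mu\ne0$ be a functional on $R_j$ with $j\ge1$. The space $\set{\ell\in R_1\mid\ell\mu=0}$ is a proper subspace of $R_1$. If $j\ge2$, $\mu$ is consistent, and this subspace has codimension one, then $\mu$ is a multiple of $\ev_a$ for some $a\in\Sigma$.
\end{lem}

\begin{IEEEproof}
The first claim holds because products of $j$ elements of $R_1$ span $R_j$. Suppose that the subspace is the kernel of a functional $\chi\ne0$. The multilinear form $\mu(\ell_1\cdots\ell_j)$ vanishes as soon as one argument is in $\ker\chi$. So it is a nonzero multiple of $\chi(\ell_1)\cdots\chi(\ell_j)$. Consistency with $z_l^2-z_l$ gives $\chi(z_l)^2=\chi(z_l)\chi(1)$ for all $l$. Hence $\chi(1)\ne0$, and we may assume $\chi(1)=1$. Then $\chi$ is evaluation at a point $a$, and $\mu$ is a multiple of $\ev_a$. Consistency forces $a\in\Sigma$.
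\end{IEEEproof}

Next we recall the sample space of \cite{aghp}. Let $\xi>0$, and take the least $e$ with $p^e\ge(p+1)k/\xi$. With $z_0=1$, let $\calT$ be the family of the forms
\[
	\ell=\sum_{l=0}^k\Tr(\beta\alpha^l)z_l,\qquad\alpha,\beta\in\F_{p^e},
\]
where $\Tr$ is the trace to $\F_p$. A functional $\chi$ on $R_1$ has $\chi(\ell)=\Tr(\beta\tilde\chi(\alpha))$, where $\tilde\chi(t)=\sum_l\chi(z_l)t^l$. If $\chi,\chi'$ are linearly independent, then $\tilde\chi(\alpha),\tilde\chi'(\alpha)$ are independent over $\F_p$ for all but $(p+1)k$ values of $\alpha$. For such $\alpha$, the pair $(\chi(\ell),\chi'(\ell))$ is uniformly distributed as $\beta$ varies. Put
\[
	\pi=1-1/p,\quad\pi_1=(1-\xi)\pi,\quad\pi_2=(1+1/p)\pi_1.
\]
For a random $\ell\in\calT$ and independent $\chi,\chi'$, it follows that
\begin{equation}\label{bias}
	\begin{gathered}
	\pi_1\le\Pr[\chi(\ell)\ne0]\le\pi,\\
	\Pr[\chi(\ell)\ne0\text{ or }\chi'(\ell)\ne0]\ge\pi_2,\\
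	\Pr[\chi(\ell)\chi'(\ell)\ne0]\le\pi^2+\xi.
	\end{gathered}
\end{equation}

The \emph{word} of a functional $\mu$ on $R_j$ is the list of the values $\mu(\ell_1\cdots\ell_j)$ for $(\ell_1,\dots,\ell_j)\in\calT^j$. Let $\|\mu\|$ be its relative weight. Note that $\|\ev_a\|\le\pi^j$. For $i\le j-2$, let
\[
	\Sigma_i(\mu)=\set{a\in\Sigma\mid f\mu=\ev_a\text{ for some }f\in R_i}.
\]
These sets increase with $i$.

\begin{lem}\label{weights}
Let $\mu\ne0$ be a consistent functional on $R_j$, and let $i\le j-2$.
\begin{itemize}
\item[(1)] We have $\|\mu\|\ge\pi_1^j$, and $\|\mu\|\ge\pi_1^i\|f\mu\|$ for $f\in R_i$.
\item[(2)] If $\Sigma_i(\mu)$ is empty, then $\|\mu\|\ge(1+1/p)^i\pi_1^j$.
\item[(3)] If $\Sigma_i(\mu)$ has at least $s$ points, then
\[
	\|\mu\|\ge s\pi_1^j-\tfrac12s^2\pi^i(\pi^2+\xi)^{j-i}.
\]
\end{itemize}
\end{lem}

\begin{IEEEproof}
Multiply $\mu$ by random $\ell_1,\ell_2,\ldots\in\calT$, one at a time. By Lemma \ref{codim} and \eqref{bias}, a nonzero functional stays nonzero at each step with probability at least $\pi_1$. Hence $\|\mu\|\ge\pi_1^j$, and
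\begin{equation}\label{survive}
	\|\mu\|\ge\pi_1^i\Pr[\ell_1\cdots\ell_{j-i}\mu\ne0].
\end{equation}
The event on the right occurs whenever $(f\mu)(\ell_1\cdots\ell_{j-i})\ne0$, which proves (1).

In case (2), no functional entering one of the first $i$ steps is a nonzero multiple of an $\ev_a$. So by Lemma \ref{codim}, each of these steps is survived with probability at least $\pi_2$.

In case (3), the event in \eqref{survive} occurs if $\ell_1\cdots\ell_{j-i}$ is nonzero at one of the $s$ points. This has probability at least $\pi_1^{j-i}$ for each point. For two distinct points, it happens at both with probability at most $(\pi^2+\xi)^{j-i}$, as their evaluations on $R_1$ are independent. Inclusion-exclusion gives (3).
\end{IEEEproof}

\begin{prop}\label{outer}
Fix $p$ and a positive integer $K$. For every sufficiently large fixed $j$, the following holds with $\tau=\pi^j$. From an unambiguous circuit $\Phi$ one can compute in polynomial time a code $C_0\subset\F_p^{n_0}$ whose nonzero words have weight at least $K\tau n_0$. From $\Phi$ and $y$ one can compute in polynomial time a vector $v_y$. If $y$ has a witness, then $v_y$ is within distance $\tau n_0$ of a word $c\in C_0$ from which the witness is computable in polynomial time.
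\end{prop}

\begin{IEEEproof}
Let $s=4K$, choose $i$ with $(1+1/p)^i\ge2K$, and let $i'=i+s+1$. Let $j$ be so large that $j-i'\ge s$ and $s\pi^{(j-i')/2}\le1/2$. Let $\xi$ be so small that $\pi_1^j\ge\tau/2$ and $\pi^2+\xi\le\pi^{3/2}$. Define $C_0$ to be the set of words of those consistent functionals on $R_j$ that vanish on all polynomials in the bits of $y$ alone, constants included. Its length $|\calT|^j$ is polynomial in the size of $\Phi$.

Let $\mu\ne0$ be such a functional. We show that $\|\mu\|\ge K\tau$. If $\Sigma_{i'}(\mu)$ is empty, this follows from Lemma \ref{weights}(2). If it has at least $s$ points, Lemma \ref{weights}(3) gives $\|\mu\|\ge s\tau/2-s\tau/4=K\tau$.

In the remaining case, pick $a\in\Sigma_{i'}(\mu)$. Call $z_l$ and $1-z_l$ literals. There is a product $f\in R_s$ of literals in the bits of $y$ that is $1$ at $a$ and $0$ at the other points of $\Sigma_{i'}(\mu)$. The functional $f\mu$ is nonzero: if $h\in R_{i'}$ has $h\mu=\ev_a$, then $\mu(fh)=f(a)=1$. But $(f\mu)(1)=\mu(f)=0$. Now $R_{j-s}$ is spanned by $1$ and the multiples of the literals that vanish at $a$. So for one such literal $\vartheta$, the product $f'=\vartheta f\in R_{s+1}$ has $f'\mu\ne0$. Observe that $f'$ vanishes on all of $\Sigma_{i'}(\mu)$.

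We claim that $\Sigma_i(f'\mu)$ is empty. Suppose that $h'f'\mu=\ev_{a'}$ with $h'\in R_i$ and $a'\in\Sigma$. Then $a'\in\Sigma_{i'}(\mu)$. For each literal $\vartheta'$ among the factors of $f'$, the polynomial $h'f'(1-\vartheta')$ is a multiple of some $z_l^2-z_l$. By consistency,
\[
	1-\vartheta'(a')=\mu(h'f'(1-\vartheta'))=0.
\]
Thus $f'(a')=1$, a contradiction. Parts (1) and (2) of Lemma \ref{weights} now give
\[
	\|\mu\|\ge\pi_1^{s+1}\|f'\mu\|\ge(1+1/p)^i\pi_1^j\ge K\tau.
\]

Finally, given a value of $y$, find by linear algebra a consistent $\mu_y$ on $R_j$ that agrees with evaluation at $y$ on polynomials in the bits of $y$. Let $v_y$ be its word, or $0$ if there is no such functional. If $y$ has an accepting computation $a$, then $\mu_y$ exists. The word $c$ of $\mu_y-\ev_a$ lies in $C_0$, and $v_y-c$ is the word of $\ev_a$, of relative weight at most $\tau$. By Lemma \ref{weights}(1), a consistent functional is determined by its word. So $a$ is recovered from $v_y-c$ by linear algebra.
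\end{IEEEproof}

\subsection{AG Codes}

A decoder receives a code in the form described in Proposition \ref{time}, together with a received vector.

\begin{thm}\label{main}
Fix a prime $p$, an integer $\lambda\ge3$, and $0<\eps\le1/3$. There is $\kappa>0$ such that the following holds over $\F_{r^4}$, for every sufficiently large power $r$ of $p$. Consider the codes $C_\calL(D,G)$ on the curves $X_m$ with
\begin{equation}\label{class}
	n=\lambda g,\quad2g-2<\deg G<n,\quad\kappa n\le d^*\le\eps d.
\end{equation}
If a polynomial time algorithm, possibly randomized, corrects up to $(1+\eps)d^*$ errors in all of these codes, then $\mathrm{NP}=\mathrm{RP}$.
\end{thm}

These codes have rate at least $1-1/\lambda-\eps$, and the number of errors is at most $(1+\eps)\eps d<d/2$. In particular, unless $\mathrm{NP}=\mathrm{RP}$, no polynomial time algorithm decodes all AG codes over $\F_{r^4}$ up to half of their minimum distance.

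\begin{IEEEproof}
Let $K=\lceil12/\eps^2\rceil$, and take $j$ in Proposition \ref{outer} so large that $K\tau\le2^{-21}$. Let $r$ satisfy \eqref{bigr} and $r\ge5/\tau$. Given an unambiguous circuit $\Phi$, apply Theorem \ref{embedding} to its code $C_0$ with $\delta=K\tau$ and
\[
	d^*=\lceil2\tau g/\eps\rceil\le3\tau g/\eps\le g/2.
\]
With probability at least $3/4$, we obtain a code $C$ with
\[
	d\ge K\tau g/4\ge3\tau g/\eps^2\ge d^*/\eps.
\]
It satisfies \eqref{class} with $\kappa=2\tau/(\eps\lambda)$. Suppose that $y$ has a witness, and let $c$ be as in Proposition \ref{outer}. Then
\[
	\wt(\psi(v_y)-\hat c)\le(\tau+5/r)g+d^*\le(1+\eps)d^*.
\]
So the decoder returns $\hat c$ on input $\psi(v_y)$. From $\hat c$ we read off $c$, and then the witness.

Valiant and Vazirani \cite{vv} give a randomized polynomial time map from formulas to formulas with two properties. An unsatisfiable formula is mapped to an unsatisfiable one. A satisfiable formula is mapped, with at least inverse polynomial probability, to one with exactly one satisfying assignment. Regard the image as a circuit $\Phi$ with empty $y$. Run the above procedure on it under a polynomial time limit, and accept if a satisfying assignment is found. This never accepts an unsatisfiable formula. By Proposition \ref{time} it runs in polynomial time, and it accepts a satisfiable formula with inverse polynomial probability. Repetition puts satisfiability in RP.
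\end{IEEEproof}

Decoders for AG codes, including that of \cite{lbo}, rely on data precomputed for the code. Following \cite{bruck}, we model unlimited precomputation by allowing a separate circuit for each code.

\begin{thm}\label{preproc}
Keep the constants of Theorem \ref{main}. For every sequence $\Phi_1,\Phi_2,\dots$ of unambiguous circuits of polynomial size, there is a sequence $C_1,C_2,\dots$ of codes of polynomial length that satisfy \eqref{class} and have the following property. If circuits of polynomial size correct $(1+\eps)d^*$ errors in the codes $C_k$, then circuits of polynomial size compute the witnesses for the $\Phi_k$. Hence if every sequence of codes satisfying \eqref{class} has such decoders, then $\mathrm{UP}\subset\mathrm{P/poly}$.
\end{thm}

\begin{IEEEproof}
In the preceding proof, the code $C$ and the map $\psi$ depend on $\Phi$ and on the random set $D_1$, but not on $y$. For each $\Phi_k$, fix a successful choice of $D_1$. The maps from $y$ to $\psi(v_y)$ and from $\hat c$ to the witness have circuits of polynomial size, and we compose them with the decoder. A language in UP has unambiguous verifying circuits of polynomial size, and membership is decided by checking the witness so computed.
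\end{IEEEproof}

\section{Examples}\label{examples}

\subsection{A Code on a Curve of Genus Nine}

The mechanism of Proposition \ref{grid} can be followed by hand when $Y_1$ and $Y_2$ are projective lines. Over $\F_5$, let
\[
	u_1=x^4,\qquad u_2=\frac{y^4+2}{2y^4+1}.
\]
The branch values are $\set{0,\infty}$ and $\set{2,3}$. So the curve $u_1=u_2$ is smooth of genus $9$, and its fiber over $1$ is the grid $W=\F_5^*\times\F_5^*$. Take $\omega=dx$, $A=-2\infty$, and $B=\infty$, so that $\deg E=-4$. Take $h_i=y-i$ for $i\in\F_5^*$. Then $D_0$ consists of the $12$ points of $W$ off the diagonal, and $\calL(E+D_0)$ consists of the functions
\[
	f_c=\sum_{i=1}^4c_i\,\frac{y-i}{x-i}\quad\text{with}\quad\sum_{i=1}^4c_i=\sum_{i=1}^4ic_i=0.
\]
The vectors $c$ form a $[4,2,3]$ code, and each $c_i$ is copied, up to scalars, at the three points of $D_0$ in row $i$. Thus $C_\calL(D_0,E+D_0)$ is a $[12,2,9]$ code, although its designed distance is $4$. The extra distance is due to the linear independence of any two of the $h_i$, which the degree of the divisor does not detect.

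\subsection{Codes That Factor Integers}

Let $\Phi_k(y,w)$ accept when $w$ lists the prime factors of the $k$-bit integer $y$ in nondecreasing order, in a fixed format. These circuits are unambiguous, and they have polynomial size since primality is decidable in polynomial time \cite{aks}. Theorem \ref{preproc} yields one AG code $C_k$ for each $k$, and a received vector for each $k$-bit integer $y\ge2$. The vector is at distance less than $d/2$ from a codeword, and that codeword reveals the factorization of $y$.

\section{Remarks}

Each code in Theorem \ref{main} satisfies the hypotheses of \cite{lbo}, so fewer than $d^*/2$ errors can be corrected in it efficiently. We have shown that $(1+\eps)d^*$ errors cannot, unless $\mathrm{NP}=\mathrm{RP}$. Under the same assumption, no lower bound for the minimum distance that comes with an efficient decoder up to half its value can stay within a fixed factor of $d$ on all AG codes. This applies to $\dLO$, to the order bound, and to any future refinement of them.

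Our argument says nothing about radii between the Guruswami-Sudan radius and $d^*$, because the points of $D_2$ are treated as errors. It is not clear that hardness should be expected there. For Reed-Solomon codes over large prime fields, list decoding up to $d^*-\eps n$ errors is now known to take polynomial time \cite{bcpzz}.

The field in Theorem \ref{main} is fixed but very large, and it depends on $\eps$. We made no attempt to optimize it. The curves $X_m$ have at least $(q^{1/4}-5)g$ rational points, so they are asymptotically good, but we do not claim that they are optimal. Whether multipoint codes on Hermitian curves, or on the Garcia-Stichtenoth tower itself, can be decoded efficiently up to half of their true minimum distance remains open.

\end{document}
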